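\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\shape}[1]{\langle #1\rangle}

\title{Testing Upward Planarity of Partial $2$-Trees in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the upward planarity of a directed partial $2$-tree with $n$ vertices and $\sigma$ sources can be decided deterministically in $\bigoh(n+\sigma\log^2\sigma)$ time, and thus in $\bigoh(n\log^2 n)$ time. The best previous bound was $\bigoh(n^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{upward planar drawing} of a digraph is a crossing-free drawing in which the $y$-coordinate strictly increases along every edge. A digraph that has such a drawing is \emph{upward planar}.

Deciding upward planarity is NP-complete~\cite{GT01} and W[1]-hard with respect to treewidth~\cite{JKK23}. It takes polynomial time when the embedding is fixed~\cite{BDLM94}, when there is one source~\cite{BDMT98,HL96} or a bounded number of them~\cite{CDF22a}, and when the digraph is outerplanar~\cite{Pap94}. For directed partial $2$-trees, Didimo et al.~\cite{DGL09} gave an $\bigoh(n^4)$-time test. Chaplick et al.~\cite{CDF22b} lowered the bound to $\bigoh(n^2)$ and asked whether this is tight. Frati~\cite{Fra23} later obtained $\bigoh(n\log^2 n)$ time in a special case: the digraph is biconnected and outerplanar, and a given edge of its outer cycle has to lie on the outer face. To our knowledge, no subquadratic test was known without the last restriction, even for outerplanar digraphs.

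In this paper, we show that the quadratic bound is not tight. We test a directed partial $2$-tree with $n$ vertices and $\sigma$ sources in $\bigoh(n+\sigma\log^2\sigma)$ time (Theorem~\ref{th:main}). This is $\bigoh(n\log^2n)$ in the worst case, and it is linear whenever $\sigma\in\bigoh(n/\log^2 n)$. Like the algorithms of~\cite{CDF22a,CDF22b,DGL09}, ours computes the possible ``shapes'' of the components of an SPQ-tree; a shape consists of an integer, the turn-number, and a constant number of bits. The improvement rests on three ingredients.

First, the algorithm of~\cite{CDF22b} finds the outer face by rooting the SPQ-tree at every edge in turn. We let the outer face lie \emph{inside} a component and record this event by one more bit of the shape. A single bottom-up traversal then covers all choices of the outer face.

Second, we bound the total range of the turn-numbers. It is known that the turn-number of a parallel composition is within a constant of that of each of its parts~\cite{CDF22a,DGL09}. Its range is therefore governed by the \emph{smallest} part, and we deduce that the ranges of all the nodes add up to $\bigoh(n)$. We can then afford to evaluate series compositions by fast convolution along a balanced tree, a standard technique for \textsc{Subset Sum} (see, e.g.,~\cite{KX19}). The link between upward planarity and problems of this kind is due to Frati~\cite{Fra23}.

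Third, our traversal does not yield the shapes for all reference edges, which are what~\cite{CDF22b} uses to deal with cut-vertices. We show that leaf blocks can instead be removed greedily, with no root chosen for the block-cut tree, so that four traversals per block suffice.

\paragraph*{Paper organization}
Section~\ref{sec:prelim} introduces our shape descriptions. Section~\ref{sec:feasible} shows how they behave under composition, and Section~\ref{sec:bico} derives the algorithm for biconnected digraphs. Section~\ref{sec:connected} handles cut-vertices and proves the main theorem. Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We work on a RAM with $\bigoh(\log n)$-bit words. A directed cycle rules out upward planarity, and connected components can be tested separately. Hence all our digraphs are acyclic and connected, and have at least one edge. Connectivity and planarity refer to the underlying undirected graph.

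A \emph{planar embedding} consists of a planar rotation system and a choice of the outer face. An \emph{angle} at a vertex $w$ is an ordered pair of edges that are clockwise consecutive around $w$; the two edges coincide if $w$ has degree one. Each angle belongs to one face. The \emph{direction} of an edge at $w$ is $0$ if the edge leaves $w$ and $1$ if it enters $w$. Directions are always taken modulo $2$. The \emph{parity} of an angle is the sum of the directions of its two edges.

In an upward planar drawing, each of the two short horizontal segments starting at $w$ lies in an angle at $w$. The \emph{size} $t(\alpha)$ of an angle $\alpha$ is the number of these segments that it contains. Angles of size $0$, $1$, and $2$ are usually called small, flat, and large, and $t(\alpha)-1$ is their usual label. An \emph{upward planar embedding} is a planar embedding with sizes that come from an upward planar drawing. The \emph{excess} of a face $f$ is
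\[
\ex(f)=\frac14\Big(2+\sum_{\alpha\in f}\big(t(\alpha)-1\big)\Big).
\]
The following characterization is~\cite[Theorem~1]{CDF22b}, written in terms of sizes.

\begin{theorem}[\cite{BDLM94,DGL09}]\label{th:char}
A planar embedding and an assignment of non-negative integer sizes to its angles form an upward planar embedding if and only if:
\begin{description}
\item[(U1)] the size of each angle is congruent modulo $2$ to its parity;
\item[(U2)] the sizes of the angles at each vertex add up to $2$; and
\item[(U3)] the outer face has excess $1$ and all other faces have excess $0$.
\end{description}
\end{theorem}

A plane graph with vertex set $V$, edge set $E$, and face set $F$ has $2|E|$ angles. Thus (U2) and Euler's formula alone imply
\begin{equation}\label{eq:euler}
\sum_{f\in F}\ex(f)=\frac{2|F|+2|V|-2|E|}{4}=1.
\end{equation}

\medskip\noindent{\bf SPQ-trees.}
A \emph{directed partial $2$-tree} is a digraph whose underlying graph is simple and has no $K_4$ minor; it has $\bigoh(n)$ edges. Until the end of Section~\ref{sec:bico}, let $B$ be a biconnected directed partial $2$-tree with at least three vertices, let $u^*$ be a vertex of $B$, and let $v^*$ be any neighbor of $u^*$.

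The \emph{SPQ-tree} $T$ of $B$ is a rooted tree in which every node $\mu$ has a \emph{pertinent graph} $G_\mu\subseteq B$ and an ordered pair of \emph{poles}. A leaf, or \emph{Q-node}, represents an edge between its poles. Every other node has $k\ge2$ children, and its pertinent graph is the union of theirs. The children of an \emph{S-node} with poles $(w_0,w_k)$ have poles $(w_0,w_1),\dots,(w_{k-1},w_k)$. The children of a \emph{P-node} have the same poles as their parent. The pertinent graphs of siblings meet only in common poles, and adjacent nodes have different types. We make the edge between $u^*$ and $v^*$ a child of the root, so that the root is a P-node with poles $(u^*,v^*)$ and pertinent graph $B$. The tree $T$ has linear size and can be built in linear time~\cite{DT96,GM00}.

A \emph{component} is the pertinent graph of a node, or the union of the pertinent graphs of consecutive children of an S-node, with the obvious poles. Its vertices other than the poles are \emph{inner}. A component contains all the edges of $B$ at its inner vertices, and it is biconnected once an extra edge is added between its poles. If a component contains $u^*$, then $u^*$ is its first pole.

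\medskip\noindent{\bf Shape descriptions.}
Let $H$ be a component with poles $(u,v)$. A \emph{marked embedding} of $H$ is an upward planar embedding of $H$ together with a face incident to both $u$ and $v$, called the \emph{open face}. This is the face in which the rest of $B$ will be placed. The other faces are \emph{closed}. In contrast with the $uv$-external embeddings of~\cite{CDF22a,CDF22b}, \emph{the outer face may be closed}.

Neither pole is a cut-vertex of $H$, so the open face has exactly one angle at each pole. We call these two angles \emph{open}. They split the boundary of the open face into two paths from $u$ to $v$, not necessarily disjoint. The \emph{left path} has the open face on its left, and the \emph{right path} has it on its right. The \emph{turn-number} of the left (right) path is the sum of $t(\alpha)-1$ over the angles $\alpha$ on its left (right) side at its vertices other than $u$ and $v$.

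Adapting~\cite{CDF22a}, we define the \emph{shape description} of a marked embedding as the tuple $\shape{\tau,p,x,y}$, where:
\begin{itemize}
\item $\tau$ is the turn-number of the left path;
\item $p=(a,b,z)$, where $a$ and $b$ are the total sizes of the non-open angles at $u$ and at $v$, and $z$ is the total excess of the closed faces; and
\item $x$ and $y$ are the directions of the edges of the left path at $u$ and at $v$.
\end{itemize}
Thus $z=1$ if and only if the outer face is closed, and $p$ belongs to
\[
\Lambda=\{0,1,2\}\times\{0,1,2\}\times\{0,1\}.
\]
We compare triples coordinatewise and denote the coordinates of a triple $p$ by $a(p)$, $b(p)$, and $z(p)$. We also use the linear function
\[
\varphi(p)=a(p)+b(p)-4z(p),
\]
which satisfies $|\varphi(p)|\le4$ on $\Lambda$.

\begin{lemma}\label{le:completion}
Fix a planar rotation system of $H$, an open face, and non-negative integer sizes for all the non-open angles. Define $\tau,p,x,y$ as above. These data extend to a marked embedding if and only if:
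\begin{description}
\item[(C1)] the non-open angles satisfy (U1) and the inner vertices satisfy (U2);
\item[(C2)] the excess of each closed face is a non-negative integer; and
\item[(C3)] $p\in\Lambda$.
\end{description}
The extension is unique. Its right path has turn-number $\varphi(p)-\tau$, and the edges of this path at $u$ and $v$ have directions $x+a(p)$ and $y+b(p)$.
\end{lemma}

\begin{proof}
The conditions are necessary by Theorem~\ref{th:char}. Suppose that they hold, and let $p=(a,b,z)$. Summing (U1) over the non-open angles at a pole gives the claimed directions. Condition (U2) forces the sizes $2-a$ and $2-b$ on the open angles. These sizes are non-negative and have the right parities. By~\eqref{eq:euler}, the open face has excess $1-z$. Hence exactly one face has excess $1$ and all others have excess $0$, and (U3) holds precisely when that face is chosen as the outer face. Finally, if $\tau'$ is the turn-number of the right path, then the excess of the open face gives $4(1-z)=2+\tau+\tau'+(1-a)+(1-b)$, that is, $\tau'=\varphi(p)-\tau$.\qed
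\end{proof}

A component is \emph{active} if one of its inner vertices is a source. Turn-numbers were bounded in terms of the number of sources in~\cite{CDF22a}; we need only the simplest case, extended to marked embeddings.

\begin{lemma}\label{le:inactive}
If $H$ is not active, then $|\tau|\le5$ in every marked embedding of $H$.
\end{lemma}

\begin{proof}
Angles of odd parity contribute $0$ to $\tau$. Along the left path, the angles of even parity alternate between those with two outgoing edges and those with two incoming edges. If one of the former had size $2$, then its vertex would be a source, by (U1) and (U2). So each of the former contributes $-1$, each of the latter contributes at most $1$, and $\tau\le1$. The same argument for the right path gives $\varphi(p)-\tau\le1$, whence $\tau\ge-5$.\qed
\end{proof}

\medskip\noindent{\bf Queries and feasible sets.}
To handle cut-vertices, we need some control over the outer face at $u^*$. An angle has \emph{type} \texttt{wide} if its size is positive. An angle of size $0$ has type \texttt{out} or \texttt{in}, according to whether its edges leave or enter its vertex. Fix a \emph{requirement} $R\in\{\texttt{any},\texttt{wide},\texttt{out},\texttt{in}\}$. A face is \emph{eligible} if $R=\texttt{any}$ or if the face has an angle of type $R$ at $u^*$. The \emph{query} $(B,u^*,R)$ asks for an upward planar embedding of $B$ with an eligible outer face, or for the answer that there is none.

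A marked embedding is \emph{admissible} if its outer face is open or eligible. The \emph{feasible set} $\F(H)$ consists of the shape descriptions of the admissible marked embeddings of $H$. The \emph{radius} $r(H)$ is the largest $|\tau|$ occurring in $\F(H)$, or $0$ if $\F(H)$ is empty. We store $\F(H)$ as one Boolean array indexed by $-r(H),\dots,r(H)$ for each of the $72$ values of $(p,x,y)$, so membership is tested in constant time. To combine these arrays, we use the following well-known fact.

\begin{lemma}\label{le:sumset}
Given $X,Y\subseteq\{-r,\dots,r\}$, the set $X+Y=\{i+j: i\in X,\ j\in Y\}$ can be computed in $\bigoh(1+r\log(r+2))$ time.
\end{lemma}

\begin{proof}
Encode each set as an integer with $2r+1$ fields of $\lceil\log_2(2r+2)\rceil$ bits, each field holding $0$ or $1$. No field overflows in the product of the two integers, so its non-zero fields give $X+Y$. Two $N$-bit integers can be multiplied in $\bigoh(N)$ time on a pointer machine~\cite{Sch80}, and hence on a RAM.\qed
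\end{proof}

\section{Computing the Feasible Sets}\label{sec:feasible}

In this section, we fix a query $(B,u^*,R)$ and show how to compute feasible sets in time that depends only on their radii. We treat S-nodes, P-nodes, and the root in this order. A Q-node with poles $(u,v)$ has radius $0$: its only shape description is $\shape{0,(0,0,0),0,1}$ if its edge leaves $u$, and $\shape{0,(0,0,0),1,0}$ otherwise.

A planar rotation system of a component with a choice of the open face is the same thing as a planar rotation system of the component plus an extra edge between its poles. We can therefore use the standard description of the embeddings of a biconnected graph~\cite{DT96}. Choosing a rotation system and an open face for a series composition amounts to choosing them for each part. For a P-node, one also chooses a left-to-right order of the children.

In both cases, the non-open angles and the closed faces of a part are non-open angles and closed faces of the whole. Since sizes and excesses are non-negative, each part inherits (C1)--(C3). Thus, by Lemma~\ref{le:completion}, an admissible marked embedding of the whole induces an admissible marked embedding of each part.

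\medskip\noindent{\bf S-nodes.}
Let a component $H$ be the series composition of two components $H_1$ and $H_2$, with poles $(u,w)$ and $(w,v)$. For $i=1,2$, take an admissible marked embedding of $H_i$ with shape description $\shape{\tau_i,(a_i,b_i,z_i),x_i,y_i}$. The composition creates no closed face. It creates two non-open angles, both at $w$, one on the left path and one on the right path. If the left one has size $\ell$, then (U2) forces the size $2-b_1-a_2-\ell$ on the right one. By Lemma~\ref{le:completion}, the parities of the two angles are $y_1+x_2$ and $y_1+b_1+x_2+a_2$, so (U1) holds for the right angle if it holds for the left one. Hence we obtain a marked embedding of $H$ if and only if
\begin{equation}\label{eq:series}
0\le\ell\le 2-b_1-a_2,\qquad \ell\equiv y_1+x_2\pmod 2,\qquad z_1+z_2\le1.
\end{equation}
This embedding is admissible, and its shape description is
\[
\shape{\tau_1+\tau_2+\ell-1,\ (a_1,b_2,z_1+z_2),\ x_1,\ y_2}.
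\]
Every admissible marked embedding of $H$ arises in this way.

The conditions in~\eqref{eq:series} do not involve $\tau_1$ or $\tau_2$. So, for each of the $\bigoh(1)$ choices of an array of $\F(H_1)$, an array of $\F(H_2)$, and a value $\ell$ satisfying~\eqref{eq:series}, we apply Lemma~\ref{le:sumset} to the two arrays, shift the result by $\ell-1$, and add it to the appropriate array of $\F(H)$. A final scan determines $r(H)$ and trims the arrays. We have proved:

\begin{lemma}\label{le:series}
Let $r=r(H_1)+r(H_2)$. Then $r(H)\le r+1$, and $\F(H)$ can be computed from $\F(H_1)$ and $\F(H_2)$ in $\bigoh(1+r\log(r+2))$ time.
\end{lemma}

\medskip\noindent{\bf P-nodes.}
Let $\mu$ be a P-node with poles $(u,v)$ and $k$ children. As in~\cite{CDF22b}, we test a candidate $s=\shape{\tau,p,x,y}$ in $\bigoh(k)$ time, using the fact that only $\bigoh(1)$ shape descriptions of the children are compatible with $s$. The layouts defined next play the role of the shape sequences of~\cite{CDF22b}.

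An \emph{interval} is a pair $I=[c,d]$ with $c,d\in\Lambda$ and $c\le d$. It is \emph{degenerate} if $c=d$. We associate with $I$ the tuple
\[
s_I=\shape{\tau-\varphi(c),\ d-c,\ x+a(c),\ y+b(c)}.
\]
A sequence of intervals $[c_1,d_1],\dots,[c_h,d_h]$, with \emph{gaps} $g_i=c_{i+1}-d_i$, is a \emph{layout} for $s$ if:
\begin{description}
\item[(L1)] $(0,0,0)=c_1\le d_1\le c_2\le\dots\le c_h\le d_h=p$; and
\item[(L2)] if $R\neq\texttt{any}$ and $z(g_i)=1$, then $u=u^*$, and $R$ is the type of an angle that has size $a(g_i)$ and an edge of direction $x+a(d_i)$.
\end{description}

\begin{lemma}\label{le:layout}
We have $s\in\F(G_\mu)$ if and only if there are an order $H_1,\dots,H_k$ of the pertinent graphs of the children of $\mu$ and a layout $I_1,\dots,I_k$ for $s$ such that $s_{I_i}\in\F(H_i)$ for all $i$.
\end{lemma}

\begin{proof}
Place admissible marked embeddings of $H_1,\dots,H_k$ from left to right, and let $\shape{\tau_i,p_i,x_i,y_i}$ be their shape descriptions. The new closed faces are $f_1,\dots,f_{k-1}$, where $f_i$ lies between the right path of $H_i$ and the left path of $H_{i+1}$. The new non-open angles are the angles of these faces at $u$ and $v$. Choose triples $g_1,\dots,g_{k-1}$ of non-negative integers, and give the angles of $f_i$ at $u$ and $v$ the sizes $a(g_i)$ and $b(g_i)$. By Lemma~\ref{le:completion}, these two angles satisfy (U1) if and only if
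\begin{equation}\label{eq:directions}
x_{i+1}\equiv x_i+a(p_i+g_i)\quad\text{and}\quad y_{i+1}\equiv y_i+b(p_i+g_i)\pmod 2.
\end{equation}
The same lemma gives $4\ex(f_i)=\varphi(p_i)-\tau_i+\tau_{i+1}+a(g_i)+b(g_i)$. Hence $\ex(f_i)=z(g_i)$ if and only if
\begin{equation}\label{eq:turns}
\tau_{i+1}=\tau_i-\varphi(p_i+g_i).
\end{equation}
Put $c_i=\sum_{j<i}(p_j+g_j)$ and $d_i=c_i+p_i$. By Lemma~\ref{le:completion}, a choice that satisfies \eqref{eq:directions} and \eqref{eq:turns} for all $i<k$ and has $d_k\in\Lambda$ yields a marked embedding of $G_\mu$ with shape description $\shape{\tau_1,d_k,x_1,y_1}$. Conversely, every admissible marked embedding of $G_\mu$ arises from such a choice.

By induction on $i$, equations \eqref{eq:directions} and \eqref{eq:turns} together with $\shape{\tau_1,d_k,x_1,y_1}=s$ say exactly that $d_k=p$ and that each $H_i$ has shape description $s_{[c_i,d_i]}$. The inequalities in (L1) express the non-negativity of the triples $p_i$ and $g_i$. Finally, the embedding is admissible if and only if every face $f_i$ of excess $1$ is eligible. This is (L2), because $f_i$ is incident to $u^*$ only if $u=u^*$, and the right path of $H_i$ has direction $x+a(d_i)$ at $u$.\qed
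\end{proof}

Call an assignment of intervals to the children of $\mu$ \emph{proper} if each child $\nu$ receives an interval $I$ with $s_I\in\F(G_\nu)$, and no non-degenerate interval is used twice. In a layout, the copies of a repeated interval are degenerate and consecutive. Adding or deleting such a repetition only adds or deletes a zero gap, so it preserves (L1) and (L2). Hence, by Lemma~\ref{le:layout}, we have $s\in\F(G_\mu)$ if and only if the \emph{set} of intervals used by some proper assignment can be ordered into a layout.

The number of sets of intervals is an absolute constant. We scan the children and maintain the family of the sets used by the proper assignments to the children seen so far. This takes $\bigoh(1)$ time per child. At the end, we check in $\bigoh(1)$ time whether some set of the family can be ordered into a layout. Since the turn-number of $s_I$ differs from $\tau$ by at most $4$, only candidates with $|\tau|\le 4+\min_i r(H_i)$ can succeed, and we test only those. We have proved:

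\begin{lemma}\label{le:parallel}
We have $r(G_\mu)\le4+\min_i r(H_i)$. Moreover, $\F(G_\mu)$ can be computed from $\F(H_1),\dots,\F(H_k)$ in $\bigoh(k+k\min_i r(H_i))$ time, and hence in $\bigoh(\sum_i(1+r(H_i)))$ time.
\end{lemma}

\medskip\noindent{\bf Root.}
As $u^*$ and $v^*$ are adjacent, every upward planar embedding of $B$ has a face that can be declared open. Consider a marked embedding of $B$ with shape description $\shape{\tau,(a,b,z),x,y}$. If $z=1$, then its outer face is eligible if and only if the embedding is admissible. If $z=0$, then the embedding is admissible, and the angle of its outer face at $u^*$ has size $2-a$ and an edge of direction $x$; these two values determine whether the outer face is eligible. We get:

\begin{lemma}\label{le:root}
One scan of $\F(B)$ decides whether $B$ has an upward planar embedding with an eligible outer face.
\end{lemma}

\section{Biconnected Graphs}\label{sec:bico}

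In this section, we answer a query in $\bigoh(m+\sigma\log^2\sigma)$ time, where $m$ and $\sigma$ are the numbers of edges and sources of $B$.

The algorithm traverses $T$ once, bottom-up, and applies Lemma~\ref{le:parallel} at each P-node. For an S-node, call a non-empty sequence $J$ of consecutive children a \emph{segment}, and let $H_J$ be the corresponding component. Starting with the segment of all the children, we compute $\F(H_J)$ by splitting $J$ into two halves whose lengths differ by at most one, recursing on both, and applying Lemma~\ref{le:series}. At the end, we apply Lemma~\ref{le:root}.

\medskip\noindent{\bf Bounding the Radii.}
Up to additive constants, the radius of an S-node is at most the sum of the radii of its children, whereas the radius of a P-node is at most \emph{half} of that sum. The following definitions charge the additive constants to the sources.

The \emph{items} of a segment $J$ are the active children in $J$ and the sources that are a common pole of two children in $J$. The items of an S-node are those of the segment of all its children. The items of a P-node are its active children. For a segment or node with $j$ items, we set $\eta=\max\{0,j-1\}$.

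A node is active if and only if it has an item, and each source other than $u^*$ and $v^*$ is an item of exactly one S-node. If the root is active, then joining each active node to its items gives a rooted tree whose leaves are these sources. In a rooted tree, the number of children minus one, summed over the non-leaf nodes, is the number of leaves minus one. Therefore
\begin{equation}\label{eq:items}
\sum_{\mu\in T}\eta(\mu)\le\sigma.
\end{equation}
We define the \emph{weight} of a P- or Q-node $\nu$ and of a segment $J$ by
\[
\omega(\nu)=\max\{0,\ r(G_\nu)-9\},\qquad \omega(J)=16\,\eta(J)+\sum_{\nu\in J}\omega(\nu).
\]
The weight of an S-node is that of the segment of all its children. Q-nodes have weight $0$. Disjoint segments of an S-node $\mu$ have disjoint sets of items, so their weights add up to at most $\omega(\mu)$.

\begin{lemma}\label{le:segment}
Every segment $J$ satisfies $r(H_J)\le\omega(J)+21$.
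\end{lemma}

\begin{proof}
Suppose that $J$ has $j$ items. Cut $H_J$ at the poles of its active children and at the sources that are items of $J$. This writes $H_J$ as a series composition of at most $j$ active children and at most $j+1$ components that are not active. An active child $\nu$ has radius at most $\omega(\nu)+9$. The other pieces have radius at most $5$, by Lemma~\ref{le:inactive}. At most $2j$ applications of Lemma~\ref{le:series} now give
\[
r(H_J)\le\sum_{\nu\in J}\omega(\nu)+9j+5(j+1)+2j=\sum_{\nu\in J}\omega(\nu)+16(j-1)+21,
\]
and $j-1\le\eta(J)$.\qed
\end{proof}

\begin{lemma}\label{le:total}
The weights of the S-nodes of $T$ add up to at most $32\sigma$.
\end{lemma}

\begin{proof}
Let $W_S$ and $W_P$ be the total weights of the S-nodes and of the P-nodes. Let $\eta_S$ and $\eta_P$ be the corresponding sums of the values $\eta$. Each child of an S-node is a P- or Q-node, so $W_S\le W_P+16\eta_S$.

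Consider a P-node $\nu$ with $\omega(\nu)>0$, that is, with $r(G_\nu)>9$. By Lemma~\ref{le:parallel}, all its children $\mu_1,\dots,\mu_k$ have radius larger than $5$. Hence they are S-nodes, and they are active by Lemma~\ref{le:inactive}. In particular, $\eta(\nu)=k-1\ge1$. By Lemmas~\ref{le:parallel} and~\ref{le:segment},
\[
\omega(\nu)\le\min_i\omega(\mu_i)+21+4-9\le\frac12\sum_{i=1}^k\omega(\mu_i)+16\,\eta(\nu).
\]
Summing over all such $\nu$ gives $W_P\le W_S/2+16\eta_P$. By~\eqref{eq:items}, it follows that $W_S\le W_S/2+16\sigma$.\qed
\end{proof}

\medskip\noindent{\bf Running Time.}
We can now add up the costs.

\begin{lemma}\label{le:query}
A query $(B,u^*,R)$ can be answered in $\bigoh(m+\sigma\log^2\sigma)$ time.
\end{lemma}

\begin{proof}
Correctness follows from Lemmas~\ref{le:series}, \ref{le:parallel}, and~\ref{le:root}. A child $\mu$ of a P-node is a Q- or S-node, so its radius is at most $\omega(\mu)+21$. By Lemmas~\ref{le:parallel} and~\ref{le:total}, all the P-nodes together take $\bigoh(m+\sigma)=\bigoh(m)$ time. This also covers the final scan.

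Consider an S-node $\mu$ with $k$ children. When a segment $J$ is formed from its two halves, their radii add up to at most $\omega(J)+42$, by Lemma~\ref{le:segment}. Since $\omega(J)\le32\sigma$, this step takes $\bigoh(1+\omega(J)\log(2\sigma))$ time. There are $k-1$ steps on $\bigoh(\log k)$ levels of recursion, and the segments on each level are disjoint. So $\mu$ takes $\bigoh(k+\omega(\mu)\log(2\sigma)\log k)$ time. By Lemma~\ref{le:total}, the total time is
\[
\bigoh(m+\sigma\log(2\sigma)\log m).
\]
If $\sigma\le\sqrt m$, this is $\bigoh(m)$. Otherwise $\log m\le2\log\sigma$, and it is $\bigoh(m+\sigma\log^2\sigma)$.

To construct an embedding, we keep all the feasible sets, pick a shape description that passes the test at the root, and retrace the computation top-down. At a series composition of $H_1$ and $H_2$, we try all $\bigoh(1+r(H_1))$ elements of $\F(H_1)$; each leaves $\bigoh(1)$ candidates to look up in $\F(H_2)$. At a P-node, we repeat the scan for the chosen shape description with back-pointers. This yields a layout, and hence the order of the children and the sizes of the new angles. The rotation system is assembled by concatenating the edge lists at the poles. No step costs more than it did in the bottom-up traversal.\qed
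\end{proof}

\section{Graphs with Cut-Vertices}\label{sec:connected}

In this section, we reduce the general problem to queries on the \emph{blocks} of the input, that is, on its maximal biconnected subgraphs and its bridges. Queries are defined for arbitrary blocks exactly as before, and the reduction does not use the treewidth.

\begin{lemma}\label{le:reduction}
Let $G$ be a connected acyclic digraph with $m$ edges. Using $\bigoh(m)$ time and at most four queries per block, one can construct an upward planar embedding of $G$ or conclude that there is none.
\end{lemma}

Before proving the lemma, we derive our main result.

\begin{theorem}\label{th:main}
Let $G$ be a directed partial $2$-tree with $n$ vertices and $\sigma$ sources. A deterministic algorithm decides in $\bigoh(n+\sigma\log^2\sigma)$ time whether $G$ is upward planar and, if so, constructs an upward planar embedding of $G$.
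\end{theorem}

\begin{proof}
We may assume that $G$ is connected and acyclic. Write $\sigma(H)\ge1$ for the number of sources of a subgraph $H$. If $H_1$ and $H_2$ share exactly one vertex, then $\sigma(H_1\cup H_2)\ge\sigma(H_1)+\sigma(H_2)-1$. By induction, $\sum_B(\sigma(B)-1)\le\sigma-1$, where $B$ ranges over the blocks of $G$. In particular, $\sigma(B)\le\sigma$ for every block, and
\[
\sum_B\sigma(B)\log^2\sigma(B)\le\sum_B2\big(\sigma(B)-1\big)\log^2\sigma\le2\sigma\log^2\sigma.
\]
The blocks have $\bigoh(n)$ edges in total, and a query on a bridge takes constant time. The theorem follows from Lemmas~\ref{le:query} and~\ref{le:reduction}.\qed
\end{proof}

Reversing all edges shows that $\sigma$ can be replaced by the number of sinks.

We turn to Lemma~\ref{le:reduction}. A \emph{leaf block} of $G$ is a block $B$ that contains exactly one cut-vertex $v$. Let $G-B$ be the digraph obtained by deleting the vertices of $B$ other than $v$. We say that $B$ is \emph{removable} if it has an upward planar embedding whose outer face has an angle $\alpha$ at $v$ such that one of the following holds:
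\begin{enumerate}
\item[(a)] $\alpha$ has type \texttt{wide};
\item[(b)] $\alpha$ has type \texttt{out} and $v$ is a source of $G-B$;
\item[(c)] $\alpha$ has type \texttt{in} and $v$ is a sink of $G-B$.
\end{enumerate}
Conditions of this kind for joining upward planar digraphs at a vertex appear in~\cite{HL07} and in~\cite{CDF22a,CDF22b}. The next two lemmas show that they can be applied greedily.

\begin{lemma}\label{le:attach}
If $B$ is a removable leaf block of $G$ and $G-B$ is upward planar, then $G$ is upward planar.
\end{lemma}

\begin{proof}
Take an embedding of $B$ and an angle $\alpha$ as in the definition. Take any upward planar embedding of $G-B$ and an angle $\beta$ of positive size at $v$, and let $f$ be the face of $\beta$. Insert $B$ into $\beta$, so that the outer face of $B$ merges with $f$ and the angles $\alpha,\beta$ are replaced by two new angles $\gamma_1,\gamma_2$. Condition (U2) holds at $v$ if and only if $t(\gamma_1)+t(\gamma_2)$ equals
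\[
\Delta=t(\alpha)+t(\beta)-2.
\]
In case (a), we have $\Delta\ge0$. In cases (b) and (c), all the angles of $G-B$ at $v$ are even, so $t(\beta)=2$ and $\Delta=0$.

The angles $\gamma_1,\gamma_2$ are formed by the same edges as $\alpha,\beta$, so their parities add up to $\Delta$ modulo $2$. Hence they can be given non-negative sizes with sum $\Delta$ that satisfy (U1), unless $\Delta=0$ and both parities are odd. In cases (b) and (c), both parities are even. In case (a), $\Delta=0$ means $t(\alpha)=t(\beta)=1$, so the two edges of $\alpha$ have different directions. Mirroring the embedding of $B$ exchanges these edges and changes both parities. Thus suitable sizes always exist.

The sum of $t-1$ over the outer face of $B$ is $2$. Replacing $\alpha,\beta$ by $\gamma_1,\gamma_2$ changes the sum of $t-1$ by $-2$. So the merged face has the same excess as $f$. All other faces are unchanged, and (U3) holds.\qed
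\end{proof}

\begin{lemma}\label{le:exists}
Every upward planar digraph $G$ with at least two blocks has a removable leaf block.
\end{lemma}

\begin{proof}
Fix an upward planar drawing of $G$. For a block $B$, let $D(B)$ be the complement of the outer face of the induced drawing of $B$. Choose a leaf block $B$ for which $D(B)$ contains the fewest edges of $G$, and let $v$ be its cut-vertex.

We claim that all the edges of $G-B$ lie in the outer face of $B$. Otherwise, an internal face $f$ of $B$ contains a vertex of $G-B$ other than $v$. The connected component $C$ of $G-v$ that contains this vertex is disjoint from $B$, so it lies in $f$. The subgraph induced by $C$ and $v$ contains a leaf block $B'$ of $G$. As $f$ is bounded by a cycle, $D(B')$ is contained in $f\cup\{v\}$. Hence $D(B')$ is a subset of $D(B)$ that contains no edge of $B$, which contradicts the choice of $B$.

By the claim, the outer face of $B$ has an angle $\alpha$ at $v$. This angle is unique because $B$ is a block, so it contains all the edges of $G-B$ at $v$. If $\alpha$ has type \texttt{wide}, then (a) holds. If it has type \texttt{out}, then it lies above $v$ in a neighborhood of $v$. All the edges in it then leave $v$, and (b) holds. Symmetrically, type \texttt{in} gives (c).\qed
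\end{proof}

\begin{proof}[of Lemma~\ref{le:reduction}]
As long as the current digraph has a removable leaf block, we remove one. By Lemma~\ref{le:attach}, and since subgraphs of upward planar digraphs are upward planar, this does not change the answer. If the process stops with at least two blocks, we reject, which is correct by Lemma~\ref{le:exists}. Otherwise, a query with requirement \texttt{any} on the last block gives the answer.

For the implementation, we maintain the remaining blocks at each vertex and the number of cut-vertices in each block. When a block $B$ first is a leaf block, we find its cut-vertex $v$ and ask the three queries $(B,v,R)$ with $R\ne\texttt{any}$. The vertex $v$ remains the cut-vertex of $B$ until $B$ is removed or is the last block, so these queries are never repeated. During this period, a removable block stays removable, so we can keep the removable blocks in a queue.

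For each vertex $v$, we also count the remaining blocks with an edge entering $v$, and those with an edge leaving $v$. The vertex $v$ is a source of $G-B$ if and only if the first counter is $0$, or it is $1$ and $B$ is the block counted. Sinks are recognized symmetrically. Hence removability is tested in constant time, and the leaf blocks at $v$ need to be tested again only when a counter of $v$ drops to $1$ or to $0$. This happens at most four times per vertex. The process thus takes $\bigoh(m)$ time apart from the queries.

To construct the embedding, we reinsert the blocks in reverse order, as in the proof of Lemma~\ref{le:attach}. We keep a pointer from each vertex to an angle of positive size. Inserting $B$ at $v$, mirrored if necessary, takes time linear in the size of $B$. This includes updating the pointer of $v$, because the angles that replace $\beta$ have total size $t(\beta)>0$.\qed
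\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

We have reduced the time needed to test the upward planarity of directed partial $2$-trees from quadratic to near-linear. Whether linear time is possible remains open; the convolutions at the S-nodes are the only superlinear part of our algorithm. By a reduction of Frati~\cite{Fra23}, a linear-time test would solve \textsc{Partition} in time linear in the sum of the input numbers. The linear-time algorithm recently announced for \textsc{Modular Subset Sum}~\cite{LL26} suggests that this need not be an obstacle, although our S-nodes add sets that are more general than the two-element sets of those problems.

It is also natural to ask whether the same approach applies to the rectilinear planarity of partial $2$-trees. There the best known bound is quadratic~\cite{DKLO23}, and linear time is known in special cases~\cite{DKLO23,Ort26}.

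\end{document}
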